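\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Met}{\mathrm{Met}(T)}
\newcommand{\Bal}{\mathrm{Bal}(T)}
\newcommand{\Ang}{\mathrm{Ang}(T)}

\title[Polyhedral Metrics with Prescribed Curvature]{Diffeomorphism Type of the Space of Polyhedral Metrics\\ with Prescribed Curvature on a Triangulated Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on a triangulated compact surface, the hyperbolic polyhedral metrics with prescribed curvature at the vertices form a space which is either empty or diffeomorphic to a Euclidean space, and that the same holds for Euclidean polyhedral metrics. For spherical polyhedral metrics the corresponding statement is false, already on the two-sphere. This answers a question asked by Feng Luo in 2006.

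We split each list of edge lengths into a circle packing part and a ``balanced'' part orthogonal to it. In the Euclidean and hyperbolic cases the balanced part turns out to be a global coordinate on the space of metrics with given curvature, taken up to scale in the Euclidean case, and its range is star-shaped. It follows that the curvature map is a trivial fiber bundle over a convex polytope.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take a triangulation $T$ of a compact surface, with vertex set $V$, edge set $E$ and face set $F$, and choose a positive radius $r_v$ at each vertex. Give the edge from $u$ to $v$ the length $r_u+r_v$, and fill in every face with a Euclidean triangle, or every face with a hyperbolic triangle, having these side lengths. The result is a \emph{circle packing metric}. Its \emph{curvature} at an interior vertex is $2\pi$ minus the sum of the angles there. Thurston \cite{Thu} showed that the curvatures at the vertices determine the packing, up to scale in the Euclidean case.

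What other metrics have the same curvature? If we allow all edge lengths that satisfy the triangle inequalities, we get the \emph{polyhedral metrics} on $T$. Prescribing the curvature now leaves $|E|-|V|$ degrees of freedom, apart from Euclidean scaling. The equations are nonlinear, and a path of solutions can end abruptly when a triangle becomes flat, so it is not even clear that the solutions form a connected set.

In 2006, Feng Luo \cite[Problem 5.1]{Luo06} asked whether the nonempty fibers of the curvature map are cells, and observed that for spherical metrics of curvature zero on the two-sphere this is a conjecture of Cairns. We show that in Euclidean and hyperbolic geometry the answer is yes, for every triangulation and every curvature.

\begin{introthm}\label{mainthm}
Let $T$ be a triangulation of a compact connected surface. The space of hyperbolic polyhedral metrics on $T$ with a given curvature is either empty or diffeomorphic to $\R^{|E|-|V|}$. When it is nonempty, it contains exactly one circle packing metric, and deformation retracts to it. The same is true of Euclidean polyhedral metrics taken up to scale.
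\end{introthm}

Our plan has a parallel in the work of DeTurck, Fang, Gluck, Lichtenfelz, Merling, Wang and Yang \cite{DFG} on fibrations of the three-sphere by circles. They split vector fields into those which preserve the Hopf fibration and an $L^2$-orthogonal complement of \emph{balanced} fields. They then show that each nearby coset of the automorphism group of that fibration has a unique balanced representative, and so model their moduli space on the vector space of balanced fields.

Here we split functions on the edges. Those of the form $r_u+r_v$ play the part of the fields preserving the Hopf fibration. Their orthogonal complement $\Bal$ consists of the functions which sum to zero around each vertex, and we call these \emph{balanced}. Every list of edge lengths is uniquely
\[
\ell_{uv}=r_u+r_v+m_{uv},\qquad m\in\Bal .
\]
We prove that a coset $\{m=\text{constant}\}$ contains at most one metric of given curvature, once Euclidean metrics are normalized to have total edge length one. More precisely, we prove

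\begin{introthm}\label{slicethm}
In hyperbolic geometry, and in Euclidean geometry after this normalization, the projection $\ell\mapsto m$ takes each nonempty fiber of the curvature map diffeomorphically onto an open subset of $\Bal$ which is star-shaped about the origin.
\end{introthm}

The slice in \cite{DFG} is local, and is found by minimizing a convex energy. Ours has to be global, and the linearized equations are not symmetric, so we use the Perron--Frobenius theorem in place of convexity. The main point is that if we shrink a metric, then we can restore its curvature by \emph{increasing} every radius $r_v$. Increasing the radii can never flatten a triangle, so this process runs for all time, and it converges to a circle packing.

The argument is uniform in the curvature, which lets us describe the curvature map as a whole.

\begin{introthm}\label{bundlethm}
In hyperbolic geometry, and in Euclidean geometry up to scale, the curvature map is a smoothly trivial fiber bundle over a relatively open convex polytope, with fiber $\Bal$. The trivialization can be chosen to commute with the automorphisms of $T$.
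\end{introthm}

One of the signs on which all this depends is reversed in spherical geometry, and there the answer to Luo's question is no.

\begin{introthm}\label{spherethm}
There are a simplicial triangulation of the two-sphere and a choice of curvature for which the spherical polyhedral metrics with that curvature form a manifold of dimension $|E|-|V|$ containing a noncontractible loop.
\end{introthm}

\noindent\textbf{Closely related results.}
Luo \cite{Luo06} showed that the Euclidean and hyperbolic fibers are smooth manifolds. Two parts of the problem have been understood further.

The first is curvature zero, where one usually fixes a smooth metric and studies its geodesic triangulations of type $T$. This subject begins with Cairns \cite{Cai}, and its central conjecture was formulated in \cite{CHHS}. The space of such triangulations is a cell for a convex polygon, by Bloch, Connelly and Henderson \cite{BCH}. Its homotopy type was found for flat tori by Erickson and Lin \cite{EL} and by Y.~Luo, Wu and Zhu \cite{LWZ1}. For closed surfaces of negative curvature it is contractible \cite{LWZ2}, and in fact a cell \cite{LRWZ}. Cerf \cite{Cer} has recently proved Cairns' conjecture for the round sphere. These proofs move vertices around on a fixed surface, which is not possible when the vertices are cone points.

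The second is the set of Delaunay metrics. Rivin \cite{Riv} and Leibon \cite{Lei} parametrize it by a convex polytope on which the curvature is an affine function, so the Delaunay part of each fiber is convex in their coordinates. To our knowledge, the topology of the whole fiber was not previously known for general curvature.

Our way of estimating angles is borrowed from the theory of circle packings. The monotonicity in Lemma \ref{triangle} and the degeneration argument in Lemma \ref{limit} are those of Thurston \cite{Thu}; see also \cite{CdV,CL}. What we add is that the same monotonicity applies to \emph{every} polyhedral metric, and that it keeps the flow of Section \ref{flowsection} away from flat triangles. We give the proofs in full.

\medskip
\noindent\textbf{Conventions.}
A triangulation is a finite collection of triangles with some or all of their sides glued in pairs, forming a compact connected surface. It need not be simplicial, and the surface need not be orientable or closed. At a boundary vertex the curvature is $\pi$ minus the angle sum. Prescribing curvatures is therefore the same as prescribing angle sums, and we work with angle sums throughout. Until Section \ref{spheresection}, the geometry is Euclidean or hyperbolic. A vector is \emph{positive} if all its entries are positive, and \emph{negative} if all its entries are negative.

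\section{Preliminaries}

In this section we describe a triangle by its tangent lengths, introduce the spaces of interest, and split the edge functions into two orthogonal pieces.

\subsection{The tangent lengths of a triangle}

The side lengths of a triangle can be written uniquely as $x_2+x_3$, $x_3+x_1$ and $x_1+x_2$. The three strict triangle inequalities say exactly that $x_1,x_2,x_3>0$. We call $x_i$ the \emph{tangent length} at the $i$th corner, since it is the distance from that corner to the adjacent points of contact with the inscribed circle. See Figure \ref{fig:triangle}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\clip (0,0)--(3,0)--(0,4)--cycle;
\fill[gray!20] (0,0) circle (1);
\fill[gray!20] (3,0) circle (2);
\fill[gray!20] (0,4) circle (3);
\end{scope}
\draw[thick] (0,0)--(3,0)--(0,4)--cycle;
\draw[dashed] (1,1) circle (1);
\fill (1,0) circle (1.6pt) (0,1) circle (1.6pt) (1.8,1.6) circle (1.6pt);
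\node[below] at (0.5,0) {$x_1$};
\node[below] at (2,0) {$x_2$};
\node[left] at (0,0.5) {$x_1$};
\node[left] at (0,2.5) {$x_3$};
\node[above right] at (2.4,0.8) {$x_2$};
\node[above right] at (0.9,2.8) {$x_3$};
\end{tikzpicture}
\caption{Each triangle is a circle packing on its own. In a general polyhedral metric, different triangles use different radii at the same vertex.}
\label{fig:triangle}
\end{figure}

Let $\theta_i$ be the angle at the $i$th corner, and put $s=x_1+x_2+x_3$. Write $\sigma(y)=y$ in Euclidean geometry and $\sigma(y)=\sinh y$ in hyperbolic geometry. The classical half-angle formula reads
\begin{equation}\label{half}
\tan^2\frac{\theta_1}{2}=\frac{\sigma(x_2)\,\sigma(x_3)}{\sigma(x_1)\,\sigma(s)} .
\end{equation}
The area $A=\pi-\theta_1-\theta_2-\theta_3$ of a hyperbolic triangle is given by L'Huilier's formula,
\begin{equation}\label{area}
\tan^2\frac{A}{4}=\tanh\frac{s}{2}\,\tanh\frac{x_1}{2}\,\tanh\frac{x_2}{2}\,\tanh\frac{x_3}{2}.
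\end{equation}

\begin{lem}\label{triangle}
As functions of $x=(x_1,x_2,x_3)$, the angles have the following properties.
\begin{enumerate}
\item $\partial\theta_i/\partial x_j>0$ for $i\neq j$.
\item $\partial(\theta_1+\theta_2+\theta_3)/\partial x_j$ is zero in Euclidean geometry and negative in hyperbolic geometry.
\item $\frac{d}{dt}\big|_{t=1}\theta_i(tx)$ is zero in Euclidean geometry and negative in hyperbolic geometry.
\item In hyperbolic geometry, $\tan^2(\theta_i/2)\le 1/(2\sinh x_i)$.
\item If $x$ tends to a point of $[0,\infty)^3$ whose set $Z$ of vanishing coordinates is nonempty, then $\sum_{i\in Z}\theta_i$ tends to $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The derivative with respect to $x_2$ of the logarithm of \eqref{half} is $(\sigma'/\sigma)(x_2)-(\sigma'/\sigma)(s)$. This is positive because $\sigma'/\sigma$ is strictly decreasing.

(2) The Euclidean angle sum is constant, and the right side of \eqref{area} has positive partial derivatives.

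(3) Euclidean angles are unchanged by scaling. In the hyperbolic case put $g(y)=y\coth y$, with $g(0)=1$. This function is increasing for $y\geq0$, and it is convex because $g''=2(g-1)/\sinh^2y$. The logarithmic derivative of \eqref{half} under scaling is $g(x_2)+g(x_3)-g(x_1)-g(s)$, which is negative since
\[
g(x_2)+g(x_3)\le g(0)+g(x_2+x_3)<g(x_1)+g(s).
\]

(4) Use $\sinh s\ge\sinh(x_2+x_3)\ge 2\sinh x_2\sinh x_3$ in \eqref{half}.

(5) If $Z=\{1\}$, then the right side of \eqref{half} tends to infinity, so $\theta_1\to\pi$. If $Z$ has two or three elements, then the sum of all three angles tends to $\pi$, by \eqref{area} in the hyperbolic case. Finally, if $Z=\{2,3\}$, then $\theta_1\to0$ by \eqref{half}.
\end{proof}

\subsection{Polyhedral metrics and their angle sums}

A \emph{corner} $c$ of $T$ is one of the three corners of one of its faces, and $v(c)$ denotes the vertex at which it sits. If $e,e'$ are the sides of the face adjacent to $c$ and $e''$ is the opposite side, we define a linear function on $\R^E$ by
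\[
x_c(\ell)=\tfrac12(\ell_e+\ell_{e'}-\ell_{e''}).
\]
Each $\ell_e$ is a sum of two of these functions. The polyhedral metrics on $T$ form the open convex cone on which all the $x_c$ are positive. Let $L(\ell)=\sum_e\ell_e$ be the total edge length.

\begin{defn}
In hyperbolic geometry, $\Met$ is the cone of all polyhedral metrics on $T$. In Euclidean geometry, $\Met$ is the intersection of this cone with the hyperplane $L=1$. In both cases $\Theta_v(\ell)$ is the sum of the angles at the corners $c$ with $v(c)=v$, and $\Theta=(\Theta_v)_{v\in V}$.
\end{defn}

For $I\subset V$, let $F_I$ be the set of faces with at least one corner at a vertex of $I$. In hyperbolic geometry we put
\[
\Ang=\Big\{k\in\R^V:\ k \text{ is positive, and } \sum_{v\in I}k_v<\pi|F_I| \text{ for all } I\neq\emptyset\Big\},
\]
and in Euclidean geometry we put
\[
\Ang=\Big\{k\in\R^V:\ \sum_{v\in V}k_v=\pi|F|, \text{ and } \sum_{v\in I}k_v<\pi|F_I| \text{ for all } I\neq\emptyset,V\Big\}.
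\]
These are open convex polytopes, in $\R^V$ and in an affine hyperplane respectively.

The map $\Theta$ takes $\Met$ into $\Ang$. In the hyperbolic case this is because each face has angle sum less than $\pi$. In the Euclidean case, if $I\neq\emptyset,V$, then by connectedness some face has corners both inside and outside $I$, and that face contributes less than $\pi$ to the sum over $I$.

\subsection{Radial and balanced edge functions}

Define $\delta\colon\R^V\to\R^E$ by $(\delta r)_e=r_u+r_v$, where $u$ and $v$ are the two ends of $e$, possibly equal. We call the edge functions $\delta r$ \emph{radial}. Directly from the definitions,
\begin{equation}\label{radial}
x_c(\delta r)=r_{v(c)} .
\end{equation}
So adding $\delta r$ to a metric adds $r_v$ to every tangent length at the vertex $v$. Formula \eqref{radial} also shows that $\delta$ is injective, and that the radial elements of $\Met$ are exactly its circle packing metrics.

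\begin{defn}
An edge function $m\in\R^E$ is \emph{balanced} if, at each vertex, the sum of $m_e$ over the edges at that vertex is zero, with loops counted twice. The vector space of balanced functions is denoted by $\Bal$.
\end{defn}

The inner product $\langle m,\delta r\rangle$ is obtained by multiplying each of these sums by $r_v$ and adding over the vertices. Hence we have the orthogonal direct sum
\[
\R^E=\delta(\R^V)\oplus\Bal,\qquad \dim\Bal=|E|-|V|.
\]
We write $\beta\colon\R^E\to\Bal$ for the orthogonal projection.

\section{A metric is determined by its curvature and its balanced part}

Our goal in this section is the following result.

\begin{prop}\label{embedding}
The map
\[
\Psi=(\Theta,\beta)\colon\Met\longrightarrow\Ang\times\Bal
\]
is a diffeomorphism onto an open subset.
\end{prop}

To prove it, we study how the angle sums respond to a radial change. For a polyhedral metric $\ell$, define a $V\times V$ matrix $J(\ell)$ by
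\[
J(\ell)\,w=d\Theta_\ell(\delta w).
\]
By \eqref{radial}, the entry $J_{vu}$ is the sum of $\partial\theta_c/\partial x_{c'}$ over all ordered pairs of corners $c,c'$ of a common face with $v(c)=v$ and $v(c')=u$. Parts (1) and (2) of Lemma \ref{triangle} give two properties of $J=J(\ell)$.
\begin{enumerate}
\item[(a)] The off-diagonal entries are nonnegative, and $J_{vu}>0$ if the distinct vertices $u$ and $v$ are joined by an edge.
\item[(b)] All column sums are zero in Euclidean geometry, and all are negative in hyperbolic geometry.
\end{enumerate}

\begin{lem}\label{perron}
Let $J$ be any matrix with properties \textup{(a)} and \textup{(b)}. In the Euclidean case, the kernel of $J$ is spanned by a positive vector. In the hyperbolic case, $J$ is invertible, and $J^{-1}$ takes negative vectors to positive vectors.
\end{lem}

\begin{proof}
For a large constant $C$, the matrix $Q=I+J/C$ has nonnegative entries and a positive diagonal. It is irreducible, because the edge graph of $T$ is connected.

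In the Euclidean case the column sums of $Q$ are $1$. By the Perron--Frobenius theorem, $1$ is a simple eigenvalue of $Q$ with a positive eigenvector.

In the hyperbolic case the column sums of $Q$ are less than $1$. So the series $C^{-1}\sum_{n\ge0}Q^n$ converges to $-J^{-1}$, and by irreducibility all of its entries are positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{embedding}]
Suppose that $\Psi(\ell)=\Psi(\ell')$. Since the balanced parts agree, $\ell'-\ell=\delta w$ for some $w\in\R^V$. The segment from $\ell$ to $\ell'$ lies in the convex set $\Met$, so
\[
0=\Theta(\ell')-\Theta(\ell)=\overline J\,w,\qquad\text{where}\qquad \overline J=\int_0^1J(\ell+t\,\delta w)\,dt .
\]
The matrix $\overline J$ inherits properties (a) and (b). In the hyperbolic case, Lemma \ref{perron} gives $w=0$. In the Euclidean case it says that $w$ is a multiple of a positive vector, and then $L(\delta w)=L(\ell')-L(\ell)=0$ again gives $w=0$. Thus $\Psi$ is injective.

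A tangent vector in the kernel of $d\Psi_\ell$ is likewise of the form $\delta w$ with $J(\ell)w=0$, and with $L(\delta w)=0$ in the Euclidean case. The same reasoning shows that it vanishes. The source and target of $\Psi$ both have dimension $|E|$ in the hyperbolic case, and both have dimension $|E|-1$ in the Euclidean case. The Inverse Function Theorem completes the proof.
\end{proof}

\section{Flowing to a circle packing at constant curvature}\label{flowsection}

We now determine the shape of the image of $\Psi$. We first show that it contains $\Ang\times\{0\}$, and then that the balanced part of a metric can be shrunk without leaving the image.

\subsection{Metrics with small balanced part}

\begin{lem}\label{bounded}
Suppose that $\Psi$ takes a subset of $\Met$ into a compact subset of $\Ang\times\Bal$. Then that subset is bounded in $\R^E$.
\end{lem}

\begin{proof}
In the Euclidean case all of $\Met$ is bounded. In the hyperbolic case, the angle sums are bounded below by a positive constant on the given subset. So for each metric in it and each vertex $v$, some corner at $v$ has an angle which is bounded away from zero. By Lemma \ref{triangle}(4), the tangent length at this corner is bounded above.

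If $c$ and $c'$ are corners at the same vertex, then \eqref{radial} gives
\[
x_c(\ell)-x_{c'}(\ell)=x_c(\beta(\ell))-x_{c'}(\beta(\ell)),
\]
which is bounded by hypothesis. Hence all the tangent lengths are bounded, and so are the edge lengths.
\end{proof}

The next lemma is Thurston's existence theorem for circle packings.

\begin{lem}\label{limit}
The image of $\Psi$ contains $\Ang\times\{0\}$.
\end{lem}

\begin{proof}
Consider the set of $k\in\Ang$ for which $(k,0)$ is in the image. It is open by Proposition \ref{embedding}, and it is nonempty because a constant edge function is radial. Since $\Ang$ is connected, it suffices to show that this set is closed in $\Ang$.

Let $\ell_n=\delta r_n$ be circle packing metrics in $\Met$ with $\Theta(\ell_n)\to k\in\Ang$. By Lemma \ref{bounded}, we may assume that $r_n$ converges to a vector $r$ with nonnegative entries. Let $I$ be the set of vertices where $r$ vanishes. In the Euclidean case $I\neq V$, since $L(\delta r)=1$.

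Suppose that $I$ is nonempty. In each face of $F_I$, the tangent lengths which tend to zero are exactly those at the corners in $I$. Applying Lemma \ref{triangle}(5) to these faces and adding, we get $\sum_{v\in I}k_v=\pi|F_I|$. This contradicts $k\in\Ang$. So $I$ is empty, $\delta r$ lies in $\Met$, and $\Psi(\delta r)=(k,0)$.
\end{proof}

\subsection{Shrinking the metric and inflating the vertices}

For each $\ell\in\Met$ we choose a vector $w(\ell)\in\R^V$ which repairs the damage done by shrinking $\ell$.

\begin{itemize}
\item In hyperbolic geometry, shrinking increases all the angles. We let $w(\ell)$ be the solution of $J(\ell)w=d\Theta_\ell(\ell)$. The right side is a negative vector by Lemma \ref{triangle}(3), so $w(\ell)$ is positive by Lemma \ref{perron}.
\item In Euclidean geometry, shrinking preserves the angles but decreases the total length. We let $w(\ell)$ be the vector in the kernel of $J(\ell)$ with $L(\delta w)=1$. It is positive by Lemma \ref{perron}.
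\end{itemize}

In both cases the vector field
\begin{equation}\label{field}
X(\ell)=-\ell+\delta w(\ell)
\end{equation}
is tangent to $\Met$ and satisfies $d\Theta(X)=0$ and $\beta(X)=-\beta(\ell)$. Thus $\Psi$ carries $X$ to the linear vector field $(0,-m)$ on $\Ang\times\Bal$. In particular, $X$ is smooth.

\begin{prop}\label{complete}
Every trajectory of $X$ exists in $\Met$ for all positive time.
\end{prop}

\begin{proof}
Let $\ell(t)$ be a trajectory defined for $0\le t<t_1<\infty$, and let $\Psi(\ell(0))=(k,m)$. Then
\begin{equation}\label{trajectory}
\Psi(\ell(t))=(k,e^{-t}m),
\end{equation}
so the trajectory is bounded by Lemma \ref{bounded}. For each corner $c$, formulas \eqref{radial} and \eqref{field} and the positivity of $w$ give
\[
\frac{d}{dt}\,x_c(\ell(t))=-x_c(\ell(t))+w_{v(c)}(\ell(t))>-x_c(\ell(t)).
\]
Therefore $x_c(\ell(t))\ge e^{-t_1}x_c(\ell(0))>0$ for all $t<t_1$. The trajectory stays in a compact subset of $\Met$, and so extends beyond $t_1$.
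\end{proof}

\subsection{Proof of the slice theorem}

\begin{proof}[Proof of Theorem \ref{slicethm}]
Let $U\subset\Ang\times\Bal$ be the image of $\Psi$, and let $U_k=\{m:(k,m)\in U\}$. By Proposition \ref{embedding}, the set $U_k$ is open and $\beta$ takes $\Theta^{-1}(k)$ diffeomorphically onto it. By Lemma \ref{limit}, it contains the origin. If it contains $m$, then by Proposition \ref{complete} and \eqref{trajectory} it contains $e^{-t}m$ for all $t\ge0$. So $U_k$ is star-shaped about the origin.
\end{proof}

\section{Smooth bundle structure}

It remains to stretch the star-shaped sets $U_k$ so that they fill $\Bal$. We use a standard construction, with $k$ as a parameter.

\begin{proof}[Proof of Theorem \ref{bundlethm}]
Every closed subset of a smooth manifold is the zero set of a smooth function. So we may choose a smooth $\varphi\colon\Ang\times\Bal\to[0,1]$ which is positive exactly on $U$. The automorphisms of $T$ act through a finite group of permutations of $V$ and $E$, and $\Psi$ commutes with this action. After averaging, we may assume that $\varphi$ is invariant. Define
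\[
G\colon U\to\Ang\times\Bal,\qquad G(k,m)=\big(k,\lambda(k,m)\,m\big),\qquad \lambda(k,m)=\int_0^1\frac{dt}{\varphi(k,tm)} .
\]
This map is well defined and smooth because each $U_k$ is star-shaped.

Fix $k$ and a unit vector $u\in\Bal$. The ray through $u$ meets $U_k$ in the points $su$ with $0\le s<s_1$, where $0<s_1\le\infty$. On this ray the second component of $G$ is
\[
\Big(\int_0^s\frac{dy}{\varphi(k,yu)}\Big)\,u .
\]
The integral is strictly increasing in $s$, and it tends to infinity as $s\to s_1$. If $s_1=\infty$, this is because $\varphi\le1$. If $s_1<\infty$, it is because the smooth function $\varphi(k,yu)$ vanishes at $y=s_1$, and so is at most a constant times $s_1-y$. Hence $G$ is a bijection.

For fixed $k$, the derivative of $m\mapsto\lambda m$ is $\lambda I+m\otimes d\lambda$. With $n=\dim\Bal$, its determinant is
\[
\lambda^{n-1}\big(\lambda+d\lambda(m)\big)=\lambda^{n-1}/\varphi(k,m)>0 .
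\]
So $G$ is a diffeomorphism. Then $G\circ\Psi\colon\Met\to\Ang\times\Bal$ is an equivariant diffeomorphism whose first component is $\Theta$, as required.
\end{proof}

\subsection{The diffeomorphism type of the fibers}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $k\notin\Ang$, then $\Theta^{-1}(k)$ is empty. If $k\in\Ang$, then by Theorem \ref{bundlethm} it is diffeomorphic to $\Bal\cong\R^{|E|-|V|}$. The circle packing metrics are those with $\beta=0$, so this fiber contains exactly one, namely $\Psi^{-1}(k,0)$. By Theorem \ref{slicethm}, the maps
\[
\ell\longmapsto\Psi^{-1}\big(k,\,s\,\beta(\ell)\big),\qquad 0\le s\le1,
\]
are defined on the whole fiber, and they give the deformation retraction.
\end{proof}

Without the normalization of scale, a nonempty Euclidean fiber is diffeomorphic to $\R^{|E|-|V|+1}$. We record two consequences.

\begin{cor}
The Euclidean, or hyperbolic, polyhedral metrics on $T$ with nonnegative curvature at every vertex form a space which is empty or contractible. The same is true for nonpositive curvature, or for any other convex condition on the curvatures.
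\end{cor}

\begin{proof}
By Theorem \ref{bundlethm}, the space is the product of a convex subset of $\Ang$ with a vector space.
\end{proof}

\begin{cor}
Let $T$ triangulate a disk, and prescribe an angle at each boundary vertex. Up to scale, the Euclidean polyhedral metrics on $T$ with these boundary angles and with curvature zero in the interior form a space which is empty or diffeomorphic to $\R^{|E|-|V|}$.
\end{cor}

This is a special case of Theorem \ref{mainthm}. The boundary angles may exceed $\pi$. By contrast, if a nonconvex polygon is fixed with its side lengths, then its space of geodesic triangulations can have a nontrivial homotopy group in any prescribed degree \cite{YLuo}.

\section{A spherical fiber which is not a cell}\label{spheresection}

In a \emph{spherical polyhedral metric}, each face is a convex triangle contained in an open hemisphere of the unit sphere $S^2$. The angle sum of such a triangle grows with its area, so property (b) of the matrix $J$ fails. We will see that Theorem \ref{mainthm} fails as well.

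We start from a metric whose holonomy consists of rotations about a single axis. Tilting the axis of one rotation changes one angle sum, by an amount which does not depend on the direction of the tilt. The circle of possible directions will be our loop. The starting metric is one of those with cone angles $\alpha_1,\alpha_2,\alpha_1+\alpha_2,4\pi$, whose deformations were studied by Zhu \cite{Zhu}.

\subsection{Laying out the surface}

Let $n$ be the north pole of $S^2$, and let $Y$ be the quotient of $S^2$ by a quarter turn about $n$. Let $\Sigma$ be the double cover of $Y$ branched over the image of $n$ and over one point of the equator. Then $\Sigma$ is a two-sphere with a spherical metric having four cone points:
\begin{itemize}
\item a point $N$ over $n$, with cone angle $\pi$;
\item two points $S_1$ and $S_2$ over $-n$, each with cone angle $\pi/2$;
\item a point over the equator, with cone angle $4\pi$.
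\end{itemize}
Choose a simplicial triangulation $T$ of $\Sigma$ by small geodesic triangles, with the cone points among its vertices. Let $\ell_0$ be the resulting polyhedral metric. We call a spherical polyhedral metric on $T$ \emph{admissible} if it has the same angle sum as $\ell_0$ at every vertex except possibly $N$.

The edge graph of $T$ is $2$-connected, so there are simple edge paths $\gamma_1$ and $\gamma_2$ from $N$ to $S_1$ and $S_2$ which meet only at $N$. Each has more than one edge, since $N$ is at distance $\pi$ from $S_i$. Cut $\Sigma$ open along them to get a triangulated disk $D$. Its boundary consists of two copies $\gamma_i',\gamma_i''$ of each path, where $\gamma_1',\gamma_2'$ start at one copy $N'$ of $N$, and $\gamma_1'',\gamma_2''$ start at the other copy $N''$.

For an admissible metric, the angle sum at every vertex other than $N,S_1,S_2$ is a multiple of $2\pi$. This has the following consequences.
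\begin{itemize}
\item There is a \emph{layout} $y\colon D\to S^2$, an orientation-preserving isometry on each face, which is unique up to rotation.
\item A single rotation $a$ carries $y(\gamma_1')$ to $y(\gamma_1'')$, edge by edge. Indeed, the rotations which do this for two consecutive edges differ by a turn through the angle sum at their common vertex. Likewise a single rotation $b$ carries $y(\gamma_2'')$ to $y(\gamma_2')$.
\item The rotations $a$ and $b$ are quarter turns about $y(S_1)$ and $y(S_2)$, in senses which depend only on $D$.
\item The product $ba$ fixes $y(N')$, and turns about it through the angle $\pm\Theta_N$.
\end{itemize}

We take the layout $y_0$ of $\ell_0$ to be a lift of the map $D\to Y$. Then $y_0(N')=y_0(N'')=n$ and $y_0(S_1)=y_0(S_2)=-n$. For this metric $ba$ is a half turn, so the two quarter turns have the same sense. The same is then true for every admissible metric.

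Regard points of $S^2$ as imaginary quaternions. Then $a$ and $b$ are represented by the unit quaternions $(1\pm y(S_1))/\sqrt2$ and $(1\pm y(S_2))/\sqrt2$, with a common choice of sign. Taking the real part of their product, we find that every admissible metric satisfies
\begin{equation}\label{distance}
\Big|\cos\frac{\Theta_N}{2}\Big|=\frac{1-\cos d}{2},\qquad\text{where } d=\operatorname{dist}\big(y(S_1),y(S_2)\big).
\end{equation}

The construction can be reversed locally. Start from the layout of an admissible metric, and move the images of the vertices of $D$ slightly, in such a way that the paired paths are still matched by quarter turns about $y(S_1)$ and $y(S_2)$. We get a nearby metric on $T$. Away from $N$ its angle sums are unchanged modulo $2\pi$, and hence are unchanged. So the new metric is admissible.

\subsection{The loop}

\begin{proof}[Proof of Theorem \ref{spherethm}]
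Let $a$ be the rotation belonging to $y_0$. For $q$ near $-n$, let $b_q$ be the quarter turn about $q$ in the same sense. The product $b_qa$ is close to the half turn about $n$, so it has a fixed point $n_q$ near $n$ which depends continuously on $q$. We modify $y_0$ to a layout $y_q$ by setting
\[
y_q(S_2)=q,\qquad y_q(N')=n_q,\qquad y_q(N'')=a\,n_q=b_q^{-1}n_q .
\]
Each remaining vertex of $\gamma_2''$ is placed by applying $b_q^{-1}$ to the position of its partner on $\gamma_2'$. All other vertices stay where they were. This defines admissible metrics $\ell_q$, depending continuously on $q$, with $\ell_{-n}=\ell_0$.

Fix a small $d>0$, and let $q$ run around the circle of radius $d$ about $-n$. By \eqref{distance}, the angle sum $\Theta_N(\ell_q)$ can take at most two values near $\pi$, and so by continuity it is constant. Thus the metrics $\ell_q$ form a loop in a single fiber $\Theta^{-1}(k)$.

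By \eqref{distance} again, for \emph{every} metric in this fiber the points $y(S_1)$ and $y(S_2)$ are at distance $d$. So there is a unique shortest geodesic from the first to the second. Measure the oriented angle at $y(S_1)$ from the last edge of $y(\gamma_1')$ to this geodesic. The result does not depend on the choice of layout, and defines a continuous map
\[
\omega\colon\Theta^{-1}(k)\longrightarrow\R/2\pi\mathbb{Z}.
\]
Along our loop that edge does not move, while the geodesic turns once around $y(S_1)$. So $\omega$ has degree $\pm1$ on the loop, and the loop is not contractible in the fiber.

Finally, we check that the fiber is a manifold. Each metric in it has a unique layout with $y(S_1)$ and $y(S_2)$ at two chosen points a distance $d$ apart. This fixes $a$ and $b$, and $y(N')$ must be one of the two fixed points of $ba$. The metric is then determined by the positions of one copy of each of the other $|V|-3$ vertices, and these positions can be perturbed freely without leaving the fiber. So the fiber is homeomorphic to an open subset of two disjoint copies of $(S^2)^{|V|-3}$. Its dimension is $2|V|-6=|E|-|V|$.
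\end{proof}

\begin{rem}
This example uses a vertex of negative curvature. We do not know whether all the nonempty spherical fibers with nonnegative curvature are cells.
\end{rem}

\end{document}
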